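\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}

\title{Optimal monogamy and superactivation relations for negativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the negativity $N=\|\rho^{T_A}\|_1-1$ can be shared in pure states of any number of parties with arbitrary finite dimensions. We prove that $(\sqrt{1+N}-1)^2$ is monogamous, and that all values which satisfy this relation strictly are attained. This proves the multipartite conjecture of He and Vidal on the squared negativity, with its equality cases, and the asymptotically linear monogamy predicted by Allen and Meyer. For every power $N^x$ we then obtain the exact worst-case number of copies that superactivates monogamy, as a function of the pairwise negativities. For mixed states the relation holds with the convex roof on the global cut. Without the convex roof it fails completely: we give explicit states that are not made monogamous by any power or any number of copies.
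\end{abstract}

\maketitle

\section{INTRODUCTION}

A quantum system has only a limited amount of entanglement to distribute among its partners \cite{CKW}. This restriction, called monogamy, enters security proofs for quantum key distribution \cite{MP} and the study of frustrated spin systems \cite{Ma}.

For systems $A,B_1,\dots,B_n$ and a correlation measure $Q$, the power $Q^x$ is called monogamous on a state if
\begin{equation}\label{mono}
Q^x_{A|B_1\cdots B_n}\geq\sum_{i=1}^nQ^x_{AB_i}.
\end{equation}
The squared concurrence obeys (\ref{mono}) for qubits \cite{CKW,OV}, but not for qutrits \cite{Ou}. The squashed entanglement obeys it in all dimensions \cite{KW}, whereas the entanglement of formation admits no nontrivial dimension-independent monogamy relation \cite{Lan}.

The negativity \cite{VW} is of special interest because it is computable in every dimension. Its square is monogamous on pure states of qubits \cite{OF}. He and Vidal \cite{HV} conjectured the same for tripartite pure states of any dimensions, and also proposed the multipartite version. Audenaert proved a special case \cite{Aud}. Recently Lyu \cite{Lyu} proved the tripartite conjecture, leaving open the extension to more parties and the cases of equality. Allen and Meyer \cite{AM} found the exact range of the negativities of three qubits. They conjectured the range for three qudits, and predicted from it that the negativity itself becomes monogamous to leading order in large dimensions.

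A state $\rho$ that violates (\ref{mono}) may have a tensor power $\rho^{\otimes m}$ that satisfies it. Roy {\it et al.} \cite{Roy} introduced this effect for the negativity. They stated it for all states, with a proof based on the squared relation for qubits. Jin and Fei \cite{JF} called it superactivation and asserted that some finite $m$ works for every state and every continuous nonadditive measure; see also Ref.~\cite{JFLQ}. Two questions remain: how many copies are needed, and is superactivation really possible for every state?

In this paper we answer both questions for the negativity. We first find the exact range of the negativities of multipartite pure states (Theorems 1 and 2). From it we derive the optimal number of copies (Theorem 3). We then show that superactivation can fail for mixed states, so that the general assertions of Refs.~\cite{Roy,JF} do not hold (Theorem 4), and we give the relation that does extend to mixed states (Theorem 5). Finally we deduce a strengthened multipartite He--Vidal inequality and the asymptotically linear relation (Theorem 6).

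All systems below are finite dimensional, and $B$ stands for $B_1\cdots B_n$. We use $N(\rho)=\|\rho^{T_A}\|_1-1$, where $T_A$ is the partial transpose and $\|\cdot\|_1$ is the trace norm. This is twice the negativity of Ref.~\cite{VW}, a factor that does not affect (\ref{mono}). We write
\begin{align}
K&=1+N_{A|B}, & z&=\sqrt{K}-1,\nonumber\\
K_i&=1+N_{AB_i}, & z_i&=\sqrt{K_i}-1,
\end{align}
together with $K_{ij}=1+N_{A|B_iB_j}$ and $Z=(\sum_iz_i^2)^{1/2}$.

\section{Monogamy relations for negativity}

We use the following standard facts \cite{VW}. The negativity is convex, invariant under local isometries, and nonincreasing under partial trace. The quantity $1+N$ is multiplicative under tensor products, and equals $(\Tr\sqrt{\rho_A})^2$ for a pure state. By duality of the trace norm and the operator norm $\|\cdot\|$,
\begin{equation}\label{dual}
|\Tr(\rho W^{T_A})|\leq\|W\|\,\|\rho^{T_A}\|_1
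\end{equation}
for every operator $W$. Moreover, $\Tr(\rho U^{T_A})=\|\rho^{T_A}\|_1$ for the Hermitian unitary $U$ that equals $-1$ on the negative eigenspace of $\rho^{T_A}$ and $+1$ on its orthogonal complement.

{\bf[Theorem 1]}. Every pure state of $AB_1\cdots B_n$ satisfies
\begin{equation}\label{main}
\Big(\sqrt{1+N_{A|B}}-1\Big)^2\geq\sum_{i=1}^n\Big(\sqrt{1+N_{AB_i}}-1\Big)^2,
\end{equation}
that is, $z\geq Z$. Equality holds if and only if $N_{AB_i}=N_{A|B}$ for some $i$.

{\sf[Proof]}. We prove an operator estimate and a scalar estimate, and then apply them to a state that maximizes $Z-z$.

{\it Step 1.} Let $|\psi\rangle$ be a pure state and $d=\dim A$. Let $U_i$ be a Hermitian unitary on $AB_i$, and let $G_i=U_i^{T_A}$, which is Hermitian. We claim that
\begin{equation}\label{gram}
\langle\psi|G_i^2|\psi\rangle\leq dK_i,\qquad
|\langle\psi|G_iG_j|\psi\rangle|\leq K_{ij}
\end{equation}
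for $i\neq j$. Write $U_i=\sum_{a,b}|a\rangle\langle b|\otimes U^i_{ab}$, with blocks $U^i_{ab}=(U^i_{ba})^\dagger$ acting on $B_i$. For all $i$ and $j$,
\begin{equation}\label{blocks}
(G_iG_j)^{T_A}=\sum_{a,b,c}|c\rangle\langle a|\otimes U^i_{ba}U^j_{cb}.
\end{equation}
If $i\neq j$, the blocks commute and the right side is $U_jU_i$. This is a unitary on $AB_iB_j$, so (\ref{dual}) gives the second inequality in (\ref{gram}).

For $i=j$, let $A'$ be a copy of $A$, and let $F=\sum_{a,c}|c\rangle\langle a|_A\otimes|a\rangle\langle c|_{A'}$ be the swap. The map $V_b=\sum_c|c\rangle_{A'}\otimes U^i_{cb}$ is an isometry from $B_i$ to $A'B_i$, because $V_b^\dagger V_b=\sum_cU^i_{bc}U^i_{cb}=I$. Equation (\ref{blocks}) now reads
\begin{equation*}
(G_i^2)^{T_A}=\sum_{b=1}^d(I_A\otimes V_b^\dagger)(F\otimes I_{B_i})(I_A\otimes V_b).
\end{equation*}
This operator has norm at most $d$, so (\ref{dual}) gives the first inequality in (\ref{gram}).

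{\it Step 2.} Let $z_1,\dots,z_n\geq0$, with at least two of them positive. Put $w_i=z_i/Z$, $s=\sum_iw_i$ and $r_{ij}=(z_i^2+z_j^2)^{1/2}$. We claim that
\begin{equation}\label{scalar}
\sum_{i\neq j}\frac{w_iw_j(1+r_{ij})^2}{(1+z_i)(1+z_j)}<(s+Z)^2-(1+Z)^2,
\end{equation}
where the sum is over ordered pairs. Only pairs with $z_i,z_j>0$ contribute. For such a pair let $r=r_{ij}$ and $p=z_i+z_j$. Then $r<p<2r$ and $z_iz_j=(p^2-r^2)/2$. Therefore
\begin{align}\label{sc1}
&(1+2r-p)(1+z_i)(1+z_j)-(1+r)^2\nonumber\\
&\quad=\tfrac12(1+2r-p)(p^2-r^2)-(p-r)^2\nonumber\\
&\quad\geq\tfrac12(p-r)(3r-p)>0.
\end{align}
Using $p>r$ and then $r\leq Z$, we also have
\begin{align}\label{sc2}
2r-p\leq\frac{2r^2}{p+r}&=\frac{rz_j}{r+z_i}+\frac{rz_i}{r+z_j}\nonumber\\
&\leq Z\Big(\frac{w_j}{1+w_i}+\frac{w_i}{1+w_j}\Big).
\end{align}
By (\ref{sc1}) and (\ref{sc2}), the left side of (\ref{scalar}) is strictly less than
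\begin{equation*}
\sum_{i\neq j}w_iw_j+2Z\sum_i\frac{w_i}{1+w_i}\sum_{j\neq i}w_j^2.
\end{equation*}
Since $\sum_{j\neq i}w_j^2=1-w_i^2$, this equals $s^2-1+2Z(s-1)$, which is the right side of (\ref{scalar}).

{\it Step 3.} We use induction on $n$, for all dimensions at once. The case $n=1$ is an identity. Let $n\geq2$ and fix the dimensions. The continuous function $Z-z$ has a maximum $\Delta$ on the unit sphere, and $\Delta\geq0$ because product states give zero.

It suffices to show that every maximizer has at most one positive $z_i$. Indeed, such a state has $Z=\max_iz_i\leq z$ by monotonicity, so $\Delta=0$ and (\ref{main}) follows. Every state with equality in (\ref{main}) is then a maximizer, and so has $z_i=z$ for some $i$. Conversely, $z_i=z$ forces equality in (\ref{main}).

Suppose that a maximizer $|\psi\rangle$ has at least two positive $z_i$. From now on $z$, $z_i$, $Z$, $K_i$, $K_{ij}$ and the quantities of Step 2 refer to this state, so that $Z\geq z$. Regarding $B_iB_j$ as a single party, the induction hypothesis gives
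\begin{equation*}
\big(\sqrt{K_{ij}}-1\big)^2+\sum_{k\neq i,j}z_k^2\leq z^2\leq Z^2.
\end{equation*}
Hence, for all $i\neq j$,
\begin{equation}\label{merge}
K_{ij}\leq(1+r_{ij})^2.
\end{equation}

Replace $A$ by the support of $\rho_A$, and let $d$ be its dimension. This changes no negativity, and $|\psi\rangle$ remains a maximizer in the smaller space. Choose the $U_i$ so that $\langle\psi|G_i|\psi\rangle=K_i$. For vectors $|\phi\rangle$ near $|\psi\rangle$ define
\begin{equation*}
g(\phi)=\sum_iw_i\big(\sqrt{\langle\phi|G_i|\phi\rangle}-1\big)-\big(\Tr\sqrt{\phi_A}-1\big),
\end{equation*}
where $\phi_A=\Tr_B|\phi\rangle\langle\phi|$. For unit vectors, (\ref{dual}) and the Cauchy--Schwarz inequality give $g(\phi)\leq Z(\phi)-z(\phi)\leq\Delta=g(\psi)$. Thus $|\psi\rangle$ is a local maximum of $g$ on the sphere.

Since $K_i\geq1$ and $\rho_A$ is invertible, $g$ is smooth near $|\psi\rangle$. Its derivative at $|\psi\rangle$ in a direction $|\eta\rangle$ is $\mathrm{Re}\,(\langle\eta|\chi\rangle-\langle\eta|v\rangle)$, where
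\begin{equation*}
|\chi\rangle=\sum_i\frac{w_i}{1+z_i}G_i|\psi\rangle,\qquad
|v\rangle=\rho_A^{-1/2}|\psi\rangle.
\end{equation*}
By the Lagrange condition, $|\chi\rangle-|v\rangle$ is a real multiple of $|\psi\rangle$. The components of $|\chi\rangle$ and $|v\rangle$ orthogonal to $|\psi\rangle$ therefore have the same norm. We have $\langle\psi|\chi\rangle=\sum_iw_i(1+z_i)=s+Z$, $\langle\psi|v\rangle=1+z$ and $\langle v|v\rangle=d$, so
\begin{equation}\label{stat}
\langle\chi|\chi\rangle=d+(s+Z)^2-(1+z)^2.
\end{equation}
On the other hand, (\ref{gram}), (\ref{merge}) and (\ref{scalar}) give
\begin{align}\label{upper}
\langle\chi|\chi\rangle&\leq d\sum_iw_i^2+\sum_{i\neq j}\frac{w_iw_jK_{ij}}{(1+z_i)(1+z_j)}\nonumber\\
&<d+(s+Z)^2-(1+Z)^2.
\end{align}
Comparing (\ref{stat}) with (\ref{upper}) yields $Z<z$, a contradiction. \hfill\rule{1ex}{1ex}

Fixing optimal witnesses and weights is also the starting point of Ref.~\cite{Lyu}, which continues with a copositivity argument. Induction by grouping parties goes back to Ref.~\cite{OV}. Here the grouping controls the cross terms in the stationarity identity (\ref{stat}), and the dimension $d$ cancels.

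The equality cases can be made explicit. The disentangling theorem of Ref.~\cite{HV} states that a pure state has $N_{AB_i}=N_{A|B}$ if and only if the support of $\rho_{B_i}$ splits as $B_i'\otimes B_i''$ with $|\psi\rangle=|\psi'\rangle_{AB_i'}\otimes|\psi''\rangle_{B_i''C}$, where $C$ consists of the other parties. Only these states saturate (\ref{main}). Nevertheless, (\ref{main}) cannot be improved.

{\bf[Theorem 2]}. Let $n\geq2$ and $y,y_1,\dots,y_n\geq0$. A pure state with $z=y$ and $z_i=y_i$ for all $i$ exists if and only if one of the following holds:

(1) $\sum_iy_i^2<y^2$;

(2) one $y_i$ equals $y$ and all the others vanish.

{\sf[Proof]}. Necessity is Theorem 1. In case (2), take a pure state of $AB_i$ with $\Tr\sqrt{\rho_A}=1+y$, and put the other parties in a product state.

For case (1) we adapt the tripartite family of Allen and Meyer \cite{AM}. For an integer $D$ and $c_0,\dots,c_n\geq0$, let
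\begin{align}\label{family}
|\psi\rangle&=a|0\rangle_A|0\cdots0\rangle_B+\frac1D\sum_{j=1}^D|j\rangle_A|\xi_j\rangle_B,\\
|\xi_j\rangle&=c_0|D+j\rangle^{\otimes n}+c_1|j0\cdots0\rangle+\cdots+c_n|0\cdots0j\rangle,\nonumber
\end{align}
where $c=(\sum_{i=0}^nc_i^2)^{1/2}$ and $a=\sqrt{1-c^2/D}$. The $|\xi_j\rangle$ have norm $c$ and are orthogonal to each other and to $|0\cdots0\rangle$. Hence $1+z=a+c$. Tracing out the other parties gives
\begin{equation*}
\rho_{AB_i}=|\varphi_i\rangle\langle\varphi_i|+\sigma_i,\quad
|\varphi_i\rangle=a|00\rangle+\frac{c_i}{D}\sum_{j=1}^D|jj\rangle,
\end{equation*}
where $\sigma_i\geq0$ is diagonal in the product basis and $\Tr\,\sigma_i=(c^2-c_i^2)/D$. Thus $z_i=0$ when $c_i=0$. In general, the triangle inequality gives
\begin{equation}\label{lower}
K_i\geq(a+c_i)^2-c^2/D.
\end{equation}

Choose $\epsilon>0$ with $\sum_i(y_i+\epsilon)^2\leq y^2$. For $D\geq(1+y)^2$, the intermediate value theorem provides $c\in[y,1+y]$ with $a+c=1+y$. Keep this $c$ fixed, let $(c_1,\dots,c_n)$ range over the box $\prod_i[0,y_i+\epsilon]$, and set $c_0=(c^2-\sum_{i\geq1}c_i^2)^{1/2}$. All these states have $z=y$.

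The continuous function $z_i-y_i$ is nonpositive on the face $c_i=0$. Since $c^2/D\to0$ and $a\to1$ as $D\to\infty$, (\ref{lower}) shows that it is positive on the whole face $c_i=y_i+\epsilon$ for large $D$. By the Poincar\'e--Miranda theorem, $n$ continuous functions with these signs on opposite faces of a box have a common zero. This zero gives the required state. \hfill\rule{1ex}{1ex}

Consequently, every dimension-independent relation among $N_{A|B},N_{AB_1},\dots,N_{AB_n}$ that holds for pure states follows from Theorem 1.

\section{Superactivation of monogamy relations}

When $m$ copies of a state are shared, each party holds its $m$ subsystems. By multiplicativity, $N^x$ is monogamous on $\rho^{\otimes m}$ exactly when
\begin{equation}\label{copies}
(K^m-1)^x\geq\sum_{i=1}^n(K_i^m-1)^x,
\end{equation}
as observed for $x=1$ in Ref.~\cite{Roy}. This always holds if at most one $N_{AB_i}$ is positive. For other pure states the disentangling theorem gives $K>\max_iK_i$, so (\ref{copies}) holds eventually, but it gives no estimate of $m$. The next theorem gives the optimal one.

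{\bf[Theorem 3]}. Let $x>0$, and let $|\psi\rangle$ be a pure state with at least two positive $N_{AB_i}$. Put $K_*=(1+Z)^2$ and $K_{\max}=\max_iK_i$. Let $m_x$ be the least positive integer $m$ with
\begin{equation}\label{threshold}
(K_*^m-1)^x\geq\sum_{i=1}^n(K_i^m-1)^x.
\end{equation}
This number depends only on $x$ and the pairwise negativities, and has the following properties.

(1) If $x\geq2$, then $m_x=1$. If $0<x<2$, then
\begin{equation}\label{explicit}
m_x\leq1+\left\lceil\frac{(2-x)\ln n}{x\ln(K_*/K_{\max})}\right\rceil.
\end{equation}

(2) $N^x$ is monogamous on $|\psi\rangle^{\otimes m}$ for every $m\geq m_x$.

(3) There is a pure state with the same pairwise negativities whose $m$th tensor power violates the monogamy of $N^x$ for every $1\leq m<m_x$.

{\sf[Proof]}. Since two of the $z_i$ are positive, $K_*>K_{\max}$. Condition (\ref{threshold}) reads $\sum_iR_i(m)^x\leq1$, where
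\begin{equation}\label{ratio}
R_i(m)=\frac{K_i^m-1}{K_*^m-1}=R_i(1)\,\frac{\sum_{k=0}^{m-1}K_i^k}{\sum_{k=0}^{m-1}K_*^k}.
\end{equation}
We have
\begin{equation*}
R_i(1)=\frac{z_i(2+z_i)}{Z(2+Z)}\leq\frac{z_i}{Z},
\end{equation*}
so $\sum_iR_i(1)^2\leq1$. This proves (1) for $x\geq2$. For $x<2$, H\"older's inequality gives $\sum_iR_i(1)^x\leq n^{1-x/2}$. Pairing the terms $k$ and $m-1-k$ shows that $t^{-(m-1)/2}\sum_{k=0}^{m-1}t^k$ is nondecreasing for $t\geq1$. Therefore
\begin{equation*}
\sum_iR_i(m)^x\leq n^{1-x/2}\big(K_{\max}/K_*\big)^{x(m-1)/2}.
\end{equation*}
This shows that $m_x$ exists and satisfies (\ref{explicit}).

The last fraction in (\ref{ratio}) is the average, with weights $K_*^k$, of the first $m$ terms of the decreasing sequence $(K_i/K_*)^k$. It is thus nonincreasing in $m$, and (\ref{threshold}) holds for all $m\geq m_x$. Theorem 1 gives $K\geq K_*$, which proves (2).

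By Theorem 2, there are pure states with the same $K_i$ and with $K$ arbitrarily close to $K_*$. Condition (\ref{threshold}) fails for the finitely many $m<m_x$. By continuity, (\ref{copies}) fails for all of them once $K$ is close enough to $K_*$. This proves (3). \hfill\rule{1ex}{1ex}

For example, take $n=2$, $x=1$ and $N_{AB_1}=N_{AB_2}=1$. Then $K_*=11-6\sqrt2$, and (\ref{threshold}) becomes $K_*^m\geq2^{m+1}-1$. Since $K_*<3$, $K_*^2=193-132\sqrt2<7$ and $K_*^3=3707-2610\sqrt2>15$, we get $m_1=3$. Three copies therefore suffice for every such pure state, and some states need all three. The squared relation of Ref.~\cite{Lyu} gives only $K\geq1+\sqrt2$, which does not certify three copies because $(1+\sqrt2)^3<15$.

For $x=1$ there is also a simple bound that does not involve $n$. The difference of the two sides of (\ref{threshold}) is $\sum_{k=1}^{2m}\binom{2m}{k}(Z^k-\sum_iz_i^k)$. The terms with $k\geq2$ are nonnegative, and those with $k=1$ and $k=3$ add up to
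\begin{equation*}
\frac{2m}{Z}\sum_iz_i(Z-z_i)\Big[\frac{(2m-1)(m-1)}{3}z_iZ-1\Big].
\end{equation*}
Hence $m$ copies suffice if $(2m-1)(m-1)z_{\min}Z\geq3$, where $z_{\min}$ is the smallest positive $z_i$. In particular, two copies suffice whenever $z_{\min}Z\geq1$.

{\sf Remark}. For $x<2$ the number of copies cannot be bounded in terms of $N_{A|B}$ and $n$ alone. Fix $z>0$ and $m$. For small $\epsilon>0$, Theorem 2 provides a state with $z_1^2=z^2-2\epsilon^2$, $z_2=\epsilon$ and all other $z_i=0$. Then $(K^m-1)^x-(K_1^m-1)^x=O(\epsilon^2)$, while $(K_2^m-1)^x\geq(2m\epsilon)^x$. So (\ref{copies}) fails when $\epsilon$ is small enough.

\section{Superactivation and monogamy for mixed states}

The purity assumption in Theorems 1 and 3 cannot be dropped.

{\bf[Theorem 4]}. For every $n\geq2$ and $\nu>0$ there is a mixed state $\rho$ with
\begin{equation}\label{equal}
N_{A|B}=N_{AB_1}=\cdots=N_{AB_n}=\nu.
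\end{equation}
For this state, $N^x$ is not monogamous on $\rho^{\otimes m}$ for any $x>0$ and any $m\geq1$.

{\sf[Proof]}. Let $A$ consist of $n$ qubits $A_1,\dots,A_n$, let each $B_i$ be a qubit, and let $F_i$ be the swap of $A_i$ and $B_i$. Define
\begin{equation}\label{omega}
\omega=\frac{1}{3^n-1}\Big[\bigotimes_{i=1}^n\Big(I-\frac{F_i}{2}\Big)-\bigotimes_{i=1}^n\frac{F_i}{2}\Big].
\end{equation}
The first product is at least $2^{-n}I$ and has trace $3^n$. The second is at most $2^{-n}I$ and has trace $1$. Thus $\omega$ is a state. The partial transpose of $F_i/2$ is the projector $\Phi_i$ onto $(|00\rangle+|11\rangle)/\sqrt2$, so
\begin{equation*}
(3^n-1)\,\omega^{T_A}=\bigotimes_{i=1}^n(I-\Phi_i)-\bigotimes_{i=1}^n\Phi_i.
\end{equation*}
This is a difference of two mutually orthogonal projectors, of ranks $3^n$ and $1$. Hence $K=(3^n+1)/(3^n-1)$.

The unitary $U_i=I-2\Phi_i$ acts on $AB_i$ only. It equals $+1$ on the range of the first projector and $-1$ on the range of the second. By (\ref{dual}), $K_i\geq\Tr(U_i\omega^{T_A})=K$, and monotonicity gives $K_i=K$. This proves (\ref{equal}) for $\nu=2/(3^n-1)$.

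Tensor powers of $\omega$ give arbitrarily large common values. Mixing such a power, with weight $q$, with a product state supported on an additional level of $A$ multiplies all the negativities by $q$. Every $\nu>0$ is obtained in this way. Finally, $K_i=K>1$ makes the right side of (\ref{copies}) equal to $n$ times the left side, for all $m$ and $x$. \hfill\rule{1ex}{1ex}

For $n=2$, (\ref{omega}) is the $4\otimes2\otimes2$ state $(2I-F_1-F_2)/16$, whose three negativities all equal $1/4$. Since $N$ is continuous and nonadditive, this is a counterexample to Theorems 1(1) and 2 of Ref.~\cite{JF} as stated, and to the claim of Ref.~\cite{Roy} for arbitrary dimensions. The proof in Ref.~\cite{JF} needs $(Q_{AB_1}/Q_{A|B})^x+(Q_{AB_2}/Q_{A|B})^x\leq1$ for large $x$, and here both ratios are one.

The same state shows that the negativity is not monogamous in the weak sense of Gour and Guo \cite{GG}, which asks only that $Q_{A|B_1B_2}=Q_{AB_1}$ imply $Q_{AB_2}=0$. It also shows that convexity alone does not carry monogamy from pure to mixed states, contrary to a claim in Ref.~\cite{Kumar}.

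Theorem 1 does extend to mixed states if the global cut is measured by the convex-roof extended negativity \cite{Lee}, $N_c(\rho)=\min\sum_kp_kN_{A|B}(\psi_k)$. The minimum is over all decompositions $\rho=\sum_kp_k|\psi_k\rangle\langle\psi_k|$.

{\bf[Theorem 5]}. Every state $\rho$ of $AB_1\cdots B_n$ satisfies
\begin{equation}\label{mixed}
\Big(\sqrt{1+N_c(\rho)}-1\Big)^2\geq\sum_{i=1}^n\Big(\sqrt{1+N_{AB_i}}-1\Big)^2.
\end{equation}

{\sf[Proof]}. Take an optimal decomposition. Regard $u_i=z_i(\psi_k)$ and $u=(\sum_iu_i^2)^{1/2}$ as random variables, with $k$ distributed according to $p_k$. For a nonnegative random variable $f$, put $h(f)=\sqrt{\mathbb{E}[(1+f)^2]}-1$. Convexity of $N$ gives $z_i(\rho)\leq h(u_i)$, and Theorem 1 gives $h(u)\leq\sqrt{1+N_c(\rho)}-1$. It remains to prove $\sum_ih(u_i)^2\leq h(u)^2$.

Expanding the square gives
\begin{equation}\label{var}
h(f)^2=\mathbb{E}[f^2]-\frac{2\,\mathrm{Var}(f)}{2+h(f)+\mathbb{E}[f]}.
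\end{equation}
We have $\sum_i\mathbb{E}[u_i^2]=\mathbb{E}[u^2]$. The triangle inequality in $\mathbb{R}^n$ gives $\sum_i\mathbb{E}[u_i]^2\leq\mathbb{E}[u]^2$, so $\sum_i\mathrm{Var}(u_i)\geq\mathrm{Var}(u)$. Since $u_i\leq u$, the denominator in (\ref{var}) is no larger for $u_i$ than for $u$. Summing (\ref{var}) over $f=u_1,\dots,u_n$ completes the proof. \hfill\rule{1ex}{1ex}

\section{Tighter monogamy relations of multipartite systems}

We now compare (\ref{main}) and (\ref{mixed}) with relations of the form (\ref{mono}).

{\bf[Theorem 6]}. For any state $\rho$ of $AB_1\cdots B_n$ let $M=N_c(\rho)$, so that $M=N_{A|B}$ if $\rho$ is pure.

(1) For every $x\geq2$,
\begin{equation}\label{power}
M^x\geq\sum_{i=1}^n\bigg(\frac{1+\sqrt{1+M}}{1+\sqrt{1+N_{AB_i}}}\bigg)^{x}N^x_{AB_i}\geq\sum_{i=1}^nN^x_{AB_i}.
\end{equation}
For a pure state, $M^x=\sum_iN^x_{AB_i}$ if and only if $N_{AB_i}=M$ for some $i$.

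(2) The sum of the pairwise negativities satisfies
\begin{equation}\label{linear}
\sum_{i=1}^nN_{AB_i}\leq M+2(\sqrt n-1)\big(\sqrt{1+M}-1\big).
\end{equation}
For every $n$ and $M$, the right side is the supremum of the left side over pure states with $N_{A|B}=M$.

{\sf[Proof]}. Put $y=\sqrt{1+M}-1$, so that $M=y(2+y)$ and $N_{AB_i}=z_i(2+z_i)$. Theorem 5 gives $Z\leq y$, and hence $y^x\geq\sum_iz_i^x$ for $x\geq2$. Multiplying by $(2+y)^x$ gives the first inequality in (\ref{power}). The second follows from $z_i\leq y$. If $M^x=\sum_iN^x_{AB_i}$, then $y^x=\sum_iz_i^x\leq Z^x$. For a pure state this means equality in Theorem 1, so $N_{AB_i}=M$ for some $i$. The converse is immediate from (\ref{power}).

For (2), we have $\sum_iN_{AB_i}=Z^2+2\sum_iz_i\leq y^2+2\sqrt n\,y$, which is (\ref{linear}). Optimality is trivial if $n=1$ or $y=0$. Otherwise Theorem 2 provides pure states with $z=y$ and all $z_i$ arbitrarily close to $y/\sqrt n$. \hfill\rule{1ex}{1ex}

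For pure states and $x=2$, the outer inequality in (\ref{power}) is the multipartite He--Vidal conjecture. Its case $n=2$, including the convex-roof version, is the result of Ref.~\cite{Lyu}. The weights in (\ref{power}) exceed one whenever $N_{AB_i}<M$, so (\ref{power}) is stronger even for three parties. By the Remark after Theorem 3, the exponent $2$ cannot be lowered.

Inequality (\ref{linear}) shows that, for fixed $n$, the relative violation of linear monogamy on pure states is at most of order $N_{A|B}^{-1/2}$, and that this order is optimal. This establishes the leading-order linear law predicted in Ref.~\cite{AM}. The squared relation alone would allow $\sum_iN_{AB_i}$ to be as large as $\sqrt n\,N_{A|B}$.

\section{conclusion}

We have characterized the negativities that can occur in finite-dimensional multipartite pure states. They are governed by the single relation (\ref{main}), which implies the monogamy of the squared negativity for any number of parties. It also determines the worst-case number of copies needed to superactivate the monogamy of any power of the negativity. For mixed states the relation holds with the convex roof on the global cut, while superactivation for the negativity itself can fail.

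Our optimality statements allow the local dimensions to grow. The exact range at a fixed dimension larger than two, conjectured in Ref.~\cite{AM}, is not determined here. Nor do we treat relations in which the convex roof is also applied to the pairwise terms.

\end{document}
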